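\documentclass[twocolumn,pra,aps]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{Exact Non-Abelian Thouless Pumping Induced by Quasiperiodic and Random Disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an exact theory of disorder-induced Thouless pumping in a Lieb chain with two degenerate flat bands. The effect was previously known from numerics on a cycle that moves only one of the two bands. For any bounded ergodic disorder in the intracell hopping, we prove that away from the transition the adiabatic holonomy exists and carries an integer charge $C$, even when the spectral gap is closed. The known quasiperiodic cycle with offset $1<\mu<2$ has the exact pumping window $2\sqrt{\mu-1}<W<2$. We then find the full displacement matrix of any product of noncommuting cycles built from a common path. Sample by sample, it equals $C$ times the matrix of an ideal clean pump, so disorder switches on order-dependent transport with exactly flat plateaus. We construct two gapped cycles that transport one particle in one order and none in the other, with errors smaller than any inverse power of the period $T$. Finally, we obtain the pumped charge of a further cycle at arbitrary driving speed. It shows that uncorrelated random hopping also induces a quantized pump, with error $O(T^{-1/2})$, although the gap vanishes throughout the pumping phase.
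\end{abstract}

\maketitle

\section{Introduction}

A Thouless pump transfers an integer charge during each slow cycle of a one-dimensional lattice~\cite{Thouless,Niu,Citro}. When the occupied bands are degenerate, a cycle acts on them by a Wilczek-Zee holonomy~\cite{WZ}, and the transport can depend on the order in which cycles are applied. Brosco \emph{et al.} proposed this non-Abelian pumping in a Lieb chain and described it by a displacement matrix~\cite{Brosco}. Non-Abelian pumps have since been observed with sound and light~\cite{You,Sun}, developed into quantum walks~\cite{Danieli}, and adapted to Rydberg synthetic lattices~\cite{Guo}.

Disorder can destroy a pump~\cite{Wauters}, but it can also create one~\cite{Qin,Nakajima,Wu,Liu,Review}. Wu \emph{et al.} found numerically that quasiperiodic hopping turns a trivial Rice-Mele cycle into a quantized pump, whereas random hopping fails to do so because it closes the gap~\cite{Wu}. Gottlob \emph{et al.} gave numerical and Landau-Zener evidence that a quasiperiodic pump can survive gap closing in a range of driving rates~\cite{Gottlob}. The work closest to ours is that of Huang, Zhu and Li~\cite{Huang}. They found numerically that quasiperiodic hopping induces pumping in the Lieb chain, and they interpreted it with the self-consistent Born approximation. Their work leaves three questions open. The phase boundaries were not obtained analytically. Their cycle crosses gapless points, so the usual proof of quantization does not cover it. It also leaves one flat band inert, so it does not test whether disorder can induce transport that depends on the order of cycles.

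Here we answer these questions. We prove quantization of the holonomy without a gap, for all bounded ergodic disorder, and obtain the exact phase diagram (Theorem~\ref{t1}). We compute the displacement matrix of arbitrarily long products of noncommuting cycles (Theorem~\ref{t2}), and we show that gapped cycles realize it with superpolynomial accuracy (Theorem~\ref{t3}). We also prove that random hopping induces a quantized pump in the exact Schr\"odinger dynamics of an infinite filled chain (Theorem~\ref{t4}).

Two of our ingredients are well known. The Lyapunov criterion that appears below is the one for the static disordered Su-Schrieffer-Heeger chain~\cite{Mondragon,Graf}, whose quasiperiodic case was treated in Refs.~\cite{Longhi,Tang}. We measure charge by the flow of a unitary operator~\cite{Kitaev,Gross}. Our contribution is to connect this static criterion to the gapless, matrix-valued and finite-time dynamics.

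Section~\ref{s2} introduces the model and derives a formula for the transported charge. Section~\ref{s3} contains the four theorems, and Sec.~\ref{s4} concludes. The driving paths and the longer proofs are in the Appendices.

\section{Model}
\label{s2}

We consider noninteracting fermions on the infinite Lieb chain~\cite{Brosco,Huang},
\begin{equation}\label{ham}
H=\sum_j a_j^\dagger\big(\tilde J_jb_j+J_2b_{j-1}+J_3c_j+J_4d_j\big)+\mathrm{H.c.},
\end{equation}
with $\tilde J_j=J_1+\lambda w_j$. The real controls $J_1,\dots,J_4,\lambda$ depend only on time. The disorder is static, $\lambda=1$, except in Theorem~\ref{t4}. The sequence $w_j$ is real, bounded, stationary and ergodic, and $\EE$ denotes its average. The two main examples are quasiperiodic disorder,
\begin{equation}
w_j=W\cos(2\pi\alpha j+\beta),
\end{equation}
with any irrational $\alpha$ and uniform $\beta$, and random disorder, with independent $w_j$ uniform in $[-W,W]$.

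Separating the $a$ sites from the rest gives the one-particle Hamiltonian
\begin{equation}
H=\begin{pmatrix}0&M\\M^\dagger&0\end{pmatrix},\qquad M=(K,\,J_3,\,J_4).
\end{equation}
Here $K=\diag(\tilde J_j)+J_2S$ and $S\ket{j}=\ket{j+1}$. The flat bands form the kernel of $M$, with orthogonal projector $P$. The gap $\Delta$ is defined by
\begin{equation}
\Delta^2=\inf\mathrm{spec}\,(KK^\dagger+J_3^2+J_4^2).
\end{equation}
We call $c$ and $d$ the \emph{side sites}. They span $\ell^2(\mathbb Z)\otimes\mathbb C^2$ and decouple when $J_3=J_4=0$.

To measure transport, let $\Lambda$ project onto the cells $j\le0$ and write $\nabla X=[\Lambda,X]$. Charge is counted as positive when it moves toward decreasing $j$. We call a bounded operator $X$ \emph{local} if $\nabla X$ is trace class. The diagonal of $\nabla X$ vanishes in the site basis, so
\begin{equation}\label{zero}
\Tr\nabla X=0\quad\text{for local }X.
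\end{equation}
The flow of a local isometry $X$ is $Q(X)=\Tr(X^\dagger\nabla X)$~\cite{Kitaev,Gross}.

Put one particle in every cell, in the side-site state $\chi\in\mathbb C^2$, and apply a local evolution $U$. The mean charge that crosses the cut defines the $2\times2$ displacement matrix $\cD$:
\begin{equation}\label{D}
\bra\chi\cD\ket\chi=\sum_j\bra{j,\chi}U^\dagger\Lambda U-\Lambda\ket{j,\chi}.
\end{equation}
In a clean lattice this is the matrix of Ref.~\cite{Brosco}, and its trace is the Chern number. A jump of length $\ell$ crosses the cut from exactly $\ell$ starting cells. Hence, when the trace norm $\|\nabla U\|_1$ is bounded uniformly in the disorder, the average of Eq.~\eqref{D} is the mean center-of-mass shift of one particle. This is the observable simulated in Ref.~\cite{Huang}.

Let $s$ parametrize a path of the controls, and let a prime denote $d/ds$. All paths are continuous and piecewise $C^2$. Where $\Delta>0$, the adiabatic transport $\Omega(s,s_0)$ is the unitary solution of~\cite{Kato}
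\begin{equation}
\Omega'=\cA\,\Omega,\qquad\cA=[P',P],\qquad\Omega(s_0,s_0)=1.
\end{equation}
It maps the range of $P(s_0)$ onto that of $P(s)$. The charge it carries is determined by a single matrix element.

\begin{lemma}\label{l1}
Along any path with $\Delta>0$, the transport $\Omega=\Omega(s_1,s_0)$ satisfies
\begin{equation}\label{transport}
\Tr\big[P(s_0)(\Omega^\dagger\Lambda\Omega-\Lambda)\big]=p(s_0)-p(s_1),
\end{equation}
where $p=J_2\bra1(MM^\dagger)^{-1}K\ket0$.
\end{lemma}

\begin{proof}
Since $\nabla K^\dagger=J_2\ket0\bra1$ has rank at most one, all operators below are local. The $s_1$-derivative of the left side is $\Tr(P\nabla\cA)=\Tr(P[P',\nabla P])$.

Set $Z=M^\dagger$ and $Z^+=(MM^\dagger)^{-1}M$. Then $Z^+Z=1$, and $P=1-ZZ^+$ on the $b,c,d$ sites. For either derivation $d\in\{\partial_s,\nabla\}$ we have $P\,dP=-P(dZ)Z^+$ and $(dP)P=-Z(dZ^+)P$. If $d_1,d_2$ are the two derivations in either order, it follows that
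\begin{align*}
\Tr(P\,d_1P\,d_2P)&=\Tr(d_2Z^+\,P\,d_1Z)\\
&=\Tr(d_2Z^+d_1Z)+\Tr(Z^+d_2Z\,Z^+d_1Z).
\end{align*}
The last term is symmetric in $d_1,d_2$. Using Eq.~\eqref{zero} for $Z^+Z'$, we get
\begin{equation*}
\Tr(P\nabla\cA)=\Tr[(\nabla Z^+)Z'-Z^{+\prime}\nabla Z]=-\big[\Tr(Z^+\nabla Z)\big]'.
\end{equation*}
Finally, $\Tr(Z^+\nabla Z)=\Tr[(MM^\dagger)^{-1}K\nabla K^\dagger]=p$.
\end{proof}

In particular, \emph{every gapped closed cycle pumps zero total flat-band charge, in every sample}. This is a disordered counterpart of the obstruction to exactly flat Chern bands with finite-range hopping~\cite{Chen}. The gap closing in Ref.~\cite{Huang} therefore cannot be avoided by a better choice of loop. A pump in this chain must either close the gap or move the two flat bands in opposite directions. We treat both cases.

Our cycles are built from two kinds of step. A \emph{passage} along a unit vector $n\in\mathbb R^2$ is a path $K(s)$, $0\le s\le1$, together with $(J_3,J_4)=g(s)\,n$, where
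\begin{equation}\label{passage}
g(0)=g(1)=0,\qquad g(s)\ge g_0\min(s,1-s)
\end{equation}
for some $g_0>0$. A \emph{reset} changes $K$ while $J_3=J_4=0$. It acts as the identity on the side sites at any speed. The cycle of Ref.~\cite{Huang} is a passage along $(1,1)/\sqrt2$ followed by a reset; see Eq.~\eqref{pathA}.

\section{Disorder-induced transition and non-Abelian transport}
\label{s3}

We begin with a single passage. At each of its two ends, define
\begin{equation}\label{gamma}
\gamma=\EE\ln|\tilde J_0|-\ln|J_2|,\qquad
\nu=\begin{cases}1,&\gamma<0,\\0,&\gamma>0.\end{cases}
\end{equation}
An end with $J_2\ne0$ is \emph{noncritical} if $\gamma\neq0$. An end with $J_2=0$ is noncritical if $\tilde J_0\ne0$ almost surely, and we then set $\nu=0$. We write
\begin{equation}
C=\nu(0)-\nu(1),\qquad\Pi_n=\ket n\bra n.
\end{equation}

\begin{theorem}\label{t1}
Let both ends of a passage be noncritical. For almost every sample there is a local unitary $V$ on $\ell^2(\mathbb Z)$, independent of $n$, with $Q(V)=C$ and the following property. If the passage is run with $s=t/T$, then as $T\to\infty$ the Schr\"odinger evolution converges strongly on the side sites to
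\begin{equation}\label{hol}
V\otimes\Pi_n+1\otimes(1-\Pi_n).
\end{equation}
Each amplitude between side sites converges with error $O(T^{-1/3})$. The reversed passage gives $V^{-1}$ in place of $V$.
\end{theorem}

No gap is assumed at either end. The proof is in Appendix~\ref{aC}. It writes $P$ in terms of a Rice-Mele resolvent, which may diverge in norm at the ends but stays bounded on each lattice site. In a gapless situation the theorem describes a large finite cloud: restrict the sum in Eq.~\eqref{D} to $|j|\le\ell$, let $T\to\infty$, and then let $\ell\to\infty$.

The cycle of Ref.~\cite{Huang} starts at $(J_1,J_2)=(-\mu,1)$, and its passage ends at $J_2=0$. Hence $C=\nu(0)$. For quasiperiodic disorder and $\mu\ge0$, Jensen's formula gives
\begin{equation}\label{G}
e^{\gamma}=\begin{cases}\tfrac12\big(\mu+\sqrt{\mu^2-W^2}\big),&W\le\mu,\\[2pt]W/2,&W\ge\mu.\end{cases}
\end{equation}
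For $\mu<1$ the clean pump survives up to $W=2$. For $\mu\ge2$ there is no pumping phase. For $1<\mu<2$ the clean cycle is trivial, and
\begin{equation}\label{window}
C=1\quad\text{for}\quad W_c<W<2,\qquad W_c=2\sqrt{\mu-1},
\end{equation}
while $C=0$ for $W<W_c$ and for $W>2$. The boundaries are the same for every irrational $\alpha$.

For $\mu=1.1$ the window is $\sqrt{2/5}<W<2$. This explains the values $C=0,1,0$ reported at $W=0,1.5,2.5$~\cite{Huang}. The result for $\mu=0$ likewise explains the pumping reported at $W=0.5$ and its absence at $W=4.5$. Throughout the window~\eqref{window} the gap vanishes at the end of the passage (Appendix~\ref{aB}), so the gapless form of the theorem is needed.

For random disorder the same cycle has
\begin{equation}\label{rand}
\gamma=\frac{(W+\mu)\ln(W+\mu)+(W-\mu)\ln|W-\mu|}{2W}-1.
\end{equation}
This tends to $\ln\mu$ as $W\to0$ and equals $\ln(2\mu/e)$ at $W=\mu$. Random hopping therefore induces a phase with $C=1$ whenever $1<\mu<e/2$, which includes $\mu=1.1$.

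We now turn to non-Abelian transport. By Eq.~\eqref{hol}, a passage moves only the channel $n$, so order dependence requires several directions. A \emph{sequence} is a finite concatenation of resets and passages in which all passages use the same path $(K(s),g(s))$. The $l$th passage is taken along $n_l$, either forward ($\epsilon_l=1$) or backward ($\epsilon_l=-1$). Theorem~\ref{t1} shows that the adiabatic limit of the sequence is $F(V)$, where
\begin{equation}\label{F}
F(z)=\cdots F_2(z)F_1(z),\qquad F_l(z)=z^{\epsilon_l}\Pi_{n_l}+1-\Pi_{n_l}.
\end{equation}

In the clean protocols of Refs.~\cite{Brosco,Danieli}, $V$ is a rigid shift. Here $V$ depends on the sample and in general spreads a wave packet, so paths containing different powers of $V$ interfere. The interference nevertheless drops out of the transported charge.

\begin{theorem}\label{t2}
Under the assumptions of Theorem~\ref{t1}, for almost every sample, the displacement matrix of $F(V)$ is
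\begin{equation}\label{main}
\cD=C\,\cD_0,\qquad
\cD_0=\int_0^{2\pi}\frac{d\phi}{2\pi i}\,F(e^{i\phi})^\dagger\,\partial_\phi F(e^{i\phi}).
\end{equation}
The matrix $\cD_0$ is that of an ideal clean pump and does not depend on the disorder.
\end{theorem}

\begin{proof}
Write $F(z)=\sum_kz^k\hat F_k$. Equation~\eqref{D} becomes
\begin{equation*}
\cD=\sum_{k,l}\hat F_l^\dagger\hat F_k\,\Tr(V^{-l}\nabla V^k).
\end{equation*}
The Leibniz rule and cyclicity of the trace give, for all integers $k,l$,
\begin{equation*}
\Tr(V^{-l}\nabla V^k)=k\,\tau_{k-l},\qquad\tau_m=\Tr(V^{m-1}\nabla V).
\end{equation*}
Taking $l=0$ and using Eq.~\eqref{zero} gives $m\tau_m=0$. Thus $\tau_m=0$ for $m\ne0$, while $\tau_0=Q(V)=C$. Hence $\cD=C\sum_kk\hat F_k^\dagger\hat F_k$, which is Eq.~\eqref{main}.
\end{proof}

Trace identities of this kind are familiar from the quantization of edge currents~\cite{KRS}. The proof uses only that $V$ is a local unitary with flow $C$.

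For a forward passage along $n$ followed by a passage along $m$ with orientation $\epsilon$, Eq.~\eqref{main} gives
\begin{equation}\label{two}
\cD_0=\Pi_n+\epsilon\big[\cos^2\!\vartheta\,\Pi_n+\sin^2\!\vartheta\,(1-\Pi_n)\big],
\end{equation}
where $\vartheta$ is the angle between $n$ and $m$. Let $\cL_+$ be the cycle of Ref.~\cite{Huang}, and let $\cL_c$ be the same cycle along $(1,0)$. For particles starting on the $c$ sites, the two orders transport $3C/2$ and $C$.

Order dependence can also be induced in cycles that stay gapped. Use the path~\eqref{pathB}, and define two closed cycles without resets. The cycle $\cG_z$ goes forward along $(1,0)$ and returns along $(0,1)$. The cycle $\cG_x$ goes forward along $(1,1)/\sqrt2$ and returns along $(1,-1)/\sqrt2$. In terms of Pauli matrices, they have $F=e^{i\phi\sigma_z}$ and $F=e^{i\phi\sigma_x}$. The average of $e^{-i\phi\sigma_z}\sigma_xe^{i\phi\sigma_z}$ over $\phi$ is zero, and likewise with $x$ and $z$ exchanged. Therefore
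\begin{equation}\label{order}
\cD_{\cG_z\text{ then }\cG_x}=C\sigma_z,\qquad
\cD_{\cG_x\text{ then }\cG_z}=C\sigma_x.
\end{equation}
Both matrices are traceless, as Lemma~\ref{l1} requires, so the total Chern number does not detect this transition. Table~\ref{tab} collects the examples. When $C=0$ the holonomies need not commute as operators, but no sequence transports any charge for any $\chi$.

\begin{table}[t]
\caption{Exact adiabatic charge for particles starting on the $c$ sites, for quasiperiodic disorder and $1<\mu<2$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
Order & $W<W_c$ & $W_c<W<2$ & $W>2$\\\hline
$\cL_c$ then $\cL_+$ & 0 & $3/2$ & 0\\
$\cL_+$ then $\cL_c$ & 0 & 1 & 0\\
$\cG_z$ then $\cG_x$ & 0 & 1 & 0\\
$\cG_x$ then $\cG_z$ & 0 & 0 & 0
\end{tabular}
\end{ruledtabular}
\end{table}

Next we consider an infinite filled chain at finite $T$. Fix a smooth increasing map $f$ of $[0,1]$ onto itself, with all derivatives zero at both ends. Run forward passages with $s=f(t/T)$ and backward passages with $s=f(1-t/T)$. Resets take time at most $T$ and have uniformly bounded hoppings.

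\begin{theorem}\label{t3}
Take quasiperiodic disorder with $1<\mu<2$, $0\le W<2$ and $W\ne W_c$. The path~\eqref{pathB} is gapped, uniformly in $\beta$. For every $k$ there is a constant $\kappa_k$ such that, for all large $T$, the exact displacement matrix of any sequence of $r$ steps built from this path obeys
\begin{equation}
\|\cD_T-C\cD_0\|\le\kappa_k\,r^2\,T^{-k}
\end{equation}
for every $\beta$.
\end{theorem}

The proof is in Appendix~\ref{aD}. The theorem covers Eq.~\eqref{order} on both sides of $W_c$. It also covers one passage followed by a reset, which gives a disorder-induced net charge of one with the same accuracy.

For random disorder, rare regions close the gap at $s=0$ in the whole induced phase (Appendix~\ref{aB}). Particles that leak from the flat bands could then travel far, and Theorem~\ref{t1} does not control their total current in an infinite filled chain. We can compute this current exactly for the path~\eqref{pathC}. In its first half all $a$-$b$ hoppings, disorder included, are scaled by a common factor: $K(s)=K_0\cos\pi s$ and $g=\sin\pi s$, with
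\begin{equation}\label{K0}
K_0=\diag(w_j-\mu)+S.
\end{equation}
In its second half $J_2=0$. A sudden reset closes the cycle.

Consider also a three-level system with $a$-$b$ coupling $E\cos\pi s$ and $a$-$c$ coupling $\sin\pi s$, where $s=t/T$. Let $\rho_T(E^2)$ be its probability of going from $c$ at $s=0$ to $b$ at $s=1/2$. This is the transfer efficiency of stimulated Raman adiabatic passage~\cite{STIRAP}.

\begin{theorem}\label{t4}
For any bounded ergodic disorder with $\gamma\ne0$ at $K_0$, there are almost surely $x,y\in\ell^2(\mathbb Z)$ with $K_0x=\ket1$ and $K_0^\dagger y=\ket0$. Run the cycle~\eqref{pathC} with $s=t/T$, starting with the channel $n$ filled. For every $T>0$ the pumped charge is
\begin{equation}\label{exact}
Q_T=\bra1\rho_T(K_0K_0^\dagger)\ket y.
\end{equation}
Moreover,
\begin{equation}\label{rate}
|Q_T-C|\le\kappa\,\|x\|\,\|y\|\,T^{-1/2},
\end{equation}
where $\kappa$ depends only on a bound for $\|K_0\|$.
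\end{theorem}

The proof is in Appendix~\ref{aD}. With Eq.~\eqref{rand}, the theorem shows that uncorrelated hopping disorder turns a trivial cycle into a quantized pump. No gap, postselection or disorder average is needed. The statement concerns one cycle, so it is compatible with the loss of pumping after many cycles at fixed frequency~\cite{Vuina}.

\section{Conclusion}
\label{s4}

Disorder-induced pumping in the Lieb chain is governed by the factorization $\cD=C\cD_0$. The disorder enters only through the integer $C$, and the order of the cycles enters only through the clean matrix $\cD_0$. This gives the exact window for the transition found in Ref.~\cite{Huang} and extends the effect to order-dependent transport. For quasiperiodic disorder, gapped cycles reach the plateaus faster than any power of $1/T$. For random disorder, a gapless cycle has a quantized limit with error $O(T^{-1/2})$. The proofs apply unchanged to any number of side sites per cell.

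We have not treated the critical points $\gamma=0$, on-site disorder or interactions. For static disorder with a closed gap, it also remains open whether the limits of infinite cloud size and infinite period can be exchanged.

\appendix

\section{Hopping terms of the three paths}
\label{aA}

Write $[u]_+=\max(u,0)$ and let $0\le s\le1$. The first two thirds of the cycle of Ref.~\cite{Huang} form the passage
\begin{equation}\label{pathA}
\begin{gathered}
J_1=-\mu+[-\cos\pi s]_+,\qquad J_2=[\cos\pi s]_+,\\
g=\sqrt2\sin\pi s,
\end{gathered}
\end{equation}
along $(1,1)/\sqrt2$. The last third has $J_3=J_4=0$ and is a reset. That work uses $\mu=0$ and $\mu=1.1$.

The gapped path, also with static disorder, is
\begin{equation}\label{pathB}
J_1=-\mu-s,\qquad J_2=1-s,\qquad g=\sin\pi s.
\end{equation}

The path of Theorem~\ref{t4} is
\begin{equation}\label{pathC}
K(s)=[\cos\pi s]_+K_0+[-\cos\pi s]_+,\qquad g=\sin\pi s,
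\end{equation}
so that $\lambda=[\cos\pi s]_+$. All three paths start at $K_0$ and end with $J_2=0$. They therefore have the same $C$.

\section{Zero-energy solutions and the spectral gap}
\label{aB}

We show that at a noncritical end, almost surely, every site vector lies in the range of both $K$ and $K^\dagger$. The equations $Kx=\ket j$ and $K^\dagger y=\ket j$ read
\begin{equation*}
\tilde J_ix_i+J_2x_{i-1}=\delta_{ij},\qquad
\tilde J_iy_i+J_2y_{i+1}=\delta_{ij}.
\end{equation*}
For $\gamma>0$, or for $J_2=0$, they have solutions whose only nonzero entries are, for $k\ge0$,
\begin{equation}\label{plus}
x_{j+k}=\frac{(-J_2)^k}{\tilde J_j\cdots\tilde J_{j+k}},\qquad
y_{j-k}=\frac{(-J_2)^k}{\tilde J_j\cdots\tilde J_{j-k}}.
\end{equation}
For $\gamma<0$ we take instead
\begin{equation}\label{minus}
\begin{aligned}
x_{j-1-k}&=(-1)^k\tilde J_{j-1}\cdots\tilde J_{j-k}/J_2^{k+1},\\
y_{j+1+k}&=(-1)^k\tilde J_{j+1}\cdots\tilde J_{j+k}/J_2^{k+1},
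\end{aligned}
\end{equation}
with empty products equal to one. By Birkhoff's ergodic theorem these vectors decay exponentially, almost surely. In all cases the solution of $K^\dagger y=\ket0$ satisfies
\begin{equation}\label{ynu}
J_2\,y_1=\nu.
\end{equation}

Now take quasiperiodic disorder and write $K_0=m+S$, with $m=\diag(w_j-\mu)$. Suppose $\gamma<0$, and choose $\eta>0$ with $\EE\ln(|m_0|+\eta)<0$. Birkhoff averages of a continuous function under an irrational rotation converge uniformly. Hence $\|(S^\dagger m)^k\|$ decays exponentially, uniformly in $\beta$, and a Neumann series inverts $K_0=S(1+S^\dagger m)$.

If $\gamma>0$ and $W<\mu$, then $\ln|m_0|$ is continuous in $\beta$. The same argument inverts $K_0=m(1+m^{-1}S)$. The two series reproduce Eqs.~\eqref{minus} and~\eqref{plus}, so Eq.~\eqref{ynu} then holds for every $\beta$.

Since $W_c<\mu$ for $1<\mu<2$, these cases cover all parameters in Theorem~\ref{t3}. At the other end of the path~\eqref{pathB}, $|\tilde J_j|\ge\mu+1-W>0$. In the interior $\Delta\ge g>0$. By continuity the path is uniformly gapped.

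By contrast, the path~\eqref{pathA} ends at $K=\diag(1-\mu+w_j)$. This has $\Delta=0$ whenever $W\ge|\mu-1|$, and hence throughout the window~\eqref{window}.

For random disorder with $\mu>1$, the condition $\gamma<0$ forces $W>\mu-1$. There are then arbitrarily long runs on which $m_j$ is arbitrarily close to $-1$. A normalized vector that is constant on such a run is an approximate null vector of $K_0^\dagger$. Thus $\Delta=0$ at $s=0$.

\section{Adiabatic limit without a gap}
\label{aC}

Let $U_T(s,s_0)$ solve $iU_T'=THU_T$. The letter $\kappa$ denotes constants independent of $s$ and $T$. The constants $\kappa_e$ may also depend on the sample and on the site vectors involved.

We first recall the standard gapped estimate~\cite{Kato,JRS},
\begin{multline}\label{kato}
\big\|[U_T(s_1,s_0)-\Omega(s_1,s_0)]P(s_0)\big\|\\
\le\frac\kappa T\Big(\max_{[s_0,s_1]}\Delta^{-2}+\int_{s_0}^{s_1}\Delta^{-3}ds\Big).
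\end{multline}
To derive it, let $H^+$ be the Hermitian operator with off-diagonal blocks $Z^+$ and $(Z^+)^\dagger$, so that $HH^+=1-P$. With $Y=H^+P'P$ we have $\cA P=P'P=HY$. Since $HP=0$,
\begin{equation*}
[U_T(s_0,s)\Omega(s,s_0)]'P(s_0)=\frac1{iT}\,U_T(s_0,s)'\,Y\,\Omega(s,s_0).
\end{equation*}
The formulas in the proof of Lemma~\ref{l1} bound $H^+$ and $P'$ by $\kappa/\Delta$, and their derivatives by $\kappa/\Delta^2$. Integration by parts on each smooth piece gives Eq.~\eqref{kato}.

We now prove Theorem~\ref{t1}. The gapless adiabatic theorem of Avron and Elgart~\cite{AE} concerns projectors of finite rank, so we give a direct argument. The side orbitals orthogonal to $n$ decouple, and we omit them. Let $P_n$ project onto the remaining side orbitals and $P_b$ onto the $b$ sites. On the sum of these two spaces define, for $0<s<1$,
\begin{equation}
h=\begin{pmatrix}-g&K^\dagger\\K&g\end{pmatrix},\qquad R=h^{-1},
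\end{equation}
with the $b$ block first. Since $h^2=\diag(K^\dagger K+g^2,KK^\dagger+g^2)$, we have $\|R\|\le1/g$.

The first block column of $h$ spans the kernel of $M=(K,g)$, and the second spans its orthogonal complement. Thus $P=hP_bR$. Using $hP_b=P_nh-g$, we obtain
\begin{equation}\label{PR}
P=P_n-gR,\qquad P'=(gRh'-g')R.
\end{equation}
In this notation $p=J_2\bra{1,n}R\ket{0,b}$.

\emph{Step 1: bounds on site vectors.} Let $e$ be a site vector. By Appendix~\ref{aB}, $e=h(0)v$ for some square-summable $v$. Therefore
\begin{equation}\label{Re}
Re=v-R\,[h-h(0)]\,v.
\end{equation}
For $s\le1/2$, Eq.~\eqref{passage} gives $\|h-h(0)\|\le\kappa g$, so $Re$ is bounded. The same argument applies at $s=1$. With Eq.~\eqref{PR} we find, for all $0<s<1$,
\begin{equation}\label{loc}
\|Re\|+\|P'e\|\le\kappa_e,\qquad\|(P-P_n)e\|\le\kappa_e\,g.
\end{equation}
In particular $P\to P_n$ strongly at both ends.

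For a second site vector $\tilde e$, Eq.~\eqref{Re} gives
\begin{equation*}
|\bra{\tilde e}R\ket e-\langle\tilde e|v\rangle|\le\kappa g\,\|R\tilde e\|\,\|v\|\to0\quad(s\to0).
\end{equation*}
By Eq.~\eqref{ynu}, $p(s)\to\nu(0)$ as $s\to0$. Likewise $p(s)\to\nu(1)$ as $s\to1$.

\emph{Step 2: existence of the holonomy.} We have $\cA=(1-2P)P'$, so $\|\cA e\|\le\kappa_e$. Also $\partial_s\Omega(\tfrac12,s)=-\Omega(\tfrac12,s)\cA$. Hence $\Omega(\tfrac12,s)$ has strong limits $\Omega_0$ and $\Omega_1$ at the two ends, and both are isometries.

Shifting the disorder by one cell conjugates $\Omega_i$ by the lattice translation. Stationarity therefore gives
\begin{equation*}
\EE\sum_{e\in\text{cell }0}\|\Omega_i^\dagger e\|^2=\EE\sum_{e\in\text{cell }0}\|\Omega_ie\|^2=2.
\end{equation*}
Each of the two terms on the left is at most one. So the projector $\Omega_i\Omega_i^\dagger$ has unit diagonal almost surely, and $\Omega_i$ is unitary. It follows that the adjoints $\Omega(s,\tfrac12)$ also converge strongly.

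We may thus extend $\Omega$ to the closed interval, with $\Omega(1,0)=\Omega_1^\dagger\Omega_0$. Since $\Omega_iP_n=P(\tfrac12)\Omega_i$, this operator commutes with $P_n$. Define $V$ as its restriction to the range of $P_n$.

\emph{Step 3: the flow.} The operators $\nabla h$ and $\nabla h'$ involve only the two site vectors $\ket{0,b}$ and $\ket{1,n}$. By Eq.~\eqref{loc}, the trace norms of $\nabla R=-R(\nabla h)R$ and of $R(\nabla h')R$ are bounded on $(0,1)$. Next,
\begin{align*}
\nabla P'&=-g'\nabla R+g\big[(\nabla R)h'R+R(\nabla h')R+Rh'\nabla R\big],\\
\nabla\cA&=(1-2P)\nabla P'+2g(\nabla R)P'.
\end{align*}
Both $gR$ and $gP'$ are bounded in operator norm, so $\|\nabla\cA\|_1$ is bounded on $(0,1)$.

Integrate $(\Omega^\dagger\Lambda\Omega)'=\Omega^\dagger(\nabla\cA)\Omega$ and pass to the ends by dominated convergence:
\begin{equation*}
\Omega(1,0)^\dagger\Lambda\Omega(1,0)-\Lambda=\int_0^1\Omega(s,0)^\dagger(\nabla\cA)\,\Omega(s,0)\,ds.
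\end{equation*}
The integral converges in trace norm, so $V$ is local. Multiply by $P_n$ and take the trace. Lemma~\ref{l1} and Step 1 give
\begin{equation*}
Q(V)=\int_0^1\Tr(P\nabla\cA)\,ds=\nu(0)-\nu(1).
\end{equation*}

\emph{Step 4: the dynamics.} Let $e$ and $\tilde e$ be site vectors in the range of $P_n$. Since $HP=0$,
\begin{align*}
[U_T(0,s)Pe]'&=U_T(0,s)P'e,\\
[\Omega(0,s)Pe]'&=\Omega(0,s)PP'e.
\end{align*}
By Eq.~\eqref{loc}, both $U_T(\eta,0)e$ and $\Omega(\eta,0)e$ lie within $\kappa_e\eta$ of $P(\eta)e$, uniformly in $T$. The same holds for $\tilde e$ propagated backward from $1$ to $1-\eta$.

On $[\eta,1-\eta]$ we apply Eq.~\eqref{kato} with $\Delta\ge g$. Altogether,
\begin{equation*}
\big|\bra{\tilde e}U_T(1,0)-\Omega(1,0)\ket e\big|\le\kappa_e\eta+\frac{\kappa}{T\eta^2}.
\end{equation*}
The choice $\eta=T^{-1/3}$ gives the stated rate.

Thus $P_nU_TP_n\to V$ weakly. For a unit vector $\psi$ in the range of $P_n$, unitarity of $V$ gives
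\begin{equation*}
\|U_T\psi-V\psi\|^2=2-2\,\mathrm{Re}\langle V\psi|U_T\psi\rangle\to0.
\end{equation*}
The reversed passage has transport $\Omega(0,1)=\Omega(1,0)^{-1}$. This proves Theorem~\ref{t1}.\qed

\section{Finite-time scaling}
\label{aD}

\emph{Proof of Theorem~\ref{t3}.} The uniform gap was established in Appendix~\ref{aB}. We again omit the side orbitals orthogonal to $n$, so that $P=P_n$ at both ends. Lemma~\ref{l1} and Eq.~\eqref{ynu} give $Q(V)=C$ for every $\beta$.

We use the adiabatic theorem to all orders~\cite{ASY,Nenciu}. Let a smooth family of bounded self-adjoint operators have a uniformly isolated eigenvalue with projector $P$, and let all derivatives of the family vanish at both ends. Then $\|U_TP(0)-P(1)U_T\|=O(T^{-k})$ for every $k$. Applied to the direct sum over all $\beta$, this gives
\begin{equation*}
\xi_T:=\sup_\beta\|[U_T,P_n]\|=O(T^{-k})\quad\text{for every }k,
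\end{equation*}
where $U_T$ is the evolution over one forward passage. Duhamel's formula gives $\|\nabla U_T\|_1\le\kappa T$, because $\nabla H$ has rank at most two. The same bound holds for a reset.

Let $V_T=P_nU_TP_n$, acting on the range of $P_n$. Both $V_T^\dagger V_T$ and $V_TV_T^\dagger$ are at least $1-\xi_T^2$. For large $T$, the operator
\begin{equation*}
\tilde V=V_T(V_T^\dagger V_T)^{-1/2}
\end{equation*}
is therefore unitary, and $\|\tilde V-V_T\|\le\xi_T^2$. The binomial series for the inverse square root gives $\|\nabla\tilde V\|_1\le\kappa T$.

By Eq.~\eqref{kato}, $\|\tilde V-V\|\to0$. The logarithm series then gives $\tilde V=Ve^{iL}$ with $L$ self-adjoint and local. Hence
\begin{equation*}
Q(\tilde V)=Q(V)+\Tr(e^{-iL}\nabla e^{iL})=C+i\Tr\nabla L=C.
\end{equation*}
By the proof of Theorem~\ref{t2}, $F(\tilde V)$ has displacement matrix exactly $C\cD_0$.

Let $\Gamma=1$ on the $a$ sites and $\Gamma=-1$ elsewhere. Since $\Gamma H\Gamma=-H$, the backward evolution is exactly $\Gamma U_T^\dagger\Gamma$. Its compression to the range of $P_n$ is $V_T^\dagger$. So every passage, forward or backward, acts on the side sites as $F_l(\tilde V)$ up to an error $2\xi_T$ in norm.

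Fix a unit vector $\chi$. Let $X$ and $\tilde X$ be the restrictions of the exact evolution and of $F(\tilde V)$ to $\ell^2(\mathbb Z)\otimes\chi$. Telescoping over the steps gives
\begin{equation*}
\|X-\tilde X\|\le2r\xi_T,\qquad\|\nabla X\|_1+\|\nabla\tilde X\|_1\le\kappa rT.
\end{equation*}
Applying Eq.~\eqref{zero} to $\tilde X^\dagger(X-\tilde X)$, we find
\begin{multline*}
Q(X)-Q(\tilde X)=\Tr[(X-\tilde X)^\dagger\nabla X]\\
-\Tr[\nabla(\tilde X^\dagger)\,(X-\tilde X)].
\end{multline*}
Thus $|\bra\chi\cD_T-C\cD_0\ket\chi|\le2\kappa r^2T\xi_T$, which proves the theorem.\qed

\emph{Proof of Theorem~\ref{t4}.} The vectors $x$ and $y$ were constructed in Appendix~\ref{aB}. For $s\ge1/2$ the Hamiltonian commutes with $\Lambda$, and the sudden reset moves nothing. Only the first half contributes.

Put $N=K_0K_0^\dagger$. During the first half, the evolution maps the occupied side orbitals into the $a$, $b$ and side sectors by
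\begin{equation*}
X=\big(u_a(N),\;K_0^\dagger u_b(N),\;u_c(N)\big)^{\mathsf T}.
\end{equation*}
The scalar functions $u_i(z)$ start at $(0,0,1)$ and solve
\begin{gather*}
iu_a'=T(z\,u_b\cos\pi s+u_c\sin\pi s),\\
iu_b'=Tu_a\cos\pi s,\qquad iu_c'=Tu_a\sin\pi s.
\end{gather*}
They are entire in $z$. At $z=E^2$, the vector $(u_a,Eu_b,u_c)$ solves the three-level problem. So $\rho_T(z)=z|u_b(z)|^2$ at $s=1/2$.

For entire functions $u$ and $v$, choose an entire $\Phi$ with $d\Phi/dz=v\,du/dz$. Power series, cyclicity and Eq.~\eqref{zero} give
\begin{equation*}
\Tr[v(N)\nabla u(N)]=\Tr\nabla\Phi(N)=0.
\end{equation*}
Every term of $\Tr(X^\dagger\nabla X)$ has this form, except the one in which $\nabla$ acts on the factor $K_0^\dagger$. Since $\nabla K_0^\dagger=\ket0\bra1$ and $K_0\ket0=Ny$, that term gives
\begin{equation*}
Q_T=\bra1\,|u_b(N)|^2K_0\ket0=\bra1\rho_T(N)\ket y.
\end{equation*}
This is Eq.~\eqref{exact}.

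By Eq.~\eqref{ynu}, $C=\langle1|y\rangle$. Substituting $\ket1=K_0x$, we get
\begin{equation*}
|Q_T-C|\le\|x\|\,\|y\|\sup_{0\le E\le\|K_0\|}E\,[1-\rho_T(E^2)].
\end{equation*}
The gap of the three-level problem is $(E^2\cos^2\pi s+\sin^2\pi s)^{1/2}$. It is at least a constant times $E+s$ for $0\le s\le1/2$. For $E>0$ the zero mode runs from $c$ to $b$, and Eq.~\eqref{kato} bounds the amplitude error by $\kappa/(TE^2)$. Therefore
\begin{equation*}
1-\rho_T(E^2)\le\min\{1,\;\kappa^2/(T^2E^4)\}.
\end{equation*}
The supremum above is then at most $(\kappa/T)^{1/2}$, which proves Eq.~\eqref{rate}.\qed

\end{document}
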